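# The tropical Fay identity by path exchange: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known proofs of the tropical Fay trisecant identity degenerate the classical identity on a Riemann surface. We give a short proof that only reroutes a path in a graph, and it works on every metric graph. The proof also shows that the theorem of Inoue and Iwao is missing a hypothesis: as printed, it fails on a curve of genus two. We find the necessary and sufficient hypothesis, and so prove their formula, with their signs, in every case in which it is true. We also give a corrected sign rule that needs no such hypothesis.

## 1. Introduction

### 1.1 The statement

Let $\Gamma$ be a finite connected graph with oriented edges $e$ of lengths $\ell_e>0$. A smooth plane tropical curve gives such a graph: use lattice lengths, and cut off the rays beyond the points under consideration. A *chain* is a real vector $x=(x_e)$ indexed by the edges. Put
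$$\langle x,y\rangle=\sum_e \ell_e x_ey_e .$$
Let $\gamma_1,\dots,\gamma_g$ be a basis of the lattice $\Lambda=H_1(\Gamma,\mathbb Z)$ of integer cycles. The period matrix is $B=(\langle\gamma_r,\gamma_s\rangle)$. For a chain $x$, write $[x]=(\langle x,\gamma_r\rangle)_r\in\mathbb R^g$. The tropical theta functions [MZ, IT] are
$$\Theta[\beta](Z)=\min_{\mathbf m\in\mathbb Z^g}\Big\{\tfrac12(\mathbf m+\beta)B(\mathbf m+\beta)^{T}+(\mathbf m+\beta)Z^T\Big\},\qquad \Theta=\Theta[0].$$

Let $P_1,\dots,P_4$ be points of the universal cover of $\Gamma$. Subdivide $\Gamma$ so that their images $\bar P_i$ are vertices. Let $p_i$ be the chain traced in $\Gamma$ by the path from a base vertex of the cover to $P_i$, and put
$$p_{ij}=p_j-p_i,\qquad I_{ij}=[p_{ij}]=\int_{P_i}^{P_j}.$$
Thus $p_{ij}+\Lambda$ is the set of integer chains with boundary $\bar P_j-\bar P_i$.

Let $(\alpha,\beta)\in\frac12\mathbb Z^{2g}$ be an *odd* characteristic, meaning that $4\alpha\cdot\beta$ is odd. Define
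$$
\begin{aligned}
F_1(Z)&=\Theta(Z+I_{13})+\Theta(Z+I_{24})+\Theta[\beta](I_{32})+\Theta[\beta](I_{14}),\\
F_2(Z)&=\Theta(Z+I_{23})+\Theta(Z+I_{14})+\Theta[\beta](I_{31})+\Theta[\beta](I_{42}),\\
F_3(Z)&=\Theta(Z+I_{13}+I_{24})+\Theta(Z)+\Theta[\beta](I_{43})+\Theta[\beta](I_{12}).
\end{aligned}
$$
Put $\varepsilon_{ij}=(-1)^{2\alpha\cdot\mathbf m}$, where $\mathbf m$ attains the minimum in $\Theta[\beta](I_{ij})$, and set
$$s_1=\varepsilon_{32}\varepsilon_{14},\qquad s_2=\varepsilon_{31}\varepsilon_{42},\qquad s_3=-\varepsilon_{34}\varepsilon_{12}.$$
We say that *the signs are defined* if the $s_k$, or equivalently these six $\varepsilon_{ij}$, do not depend on the choice of minimizers. The usual convention requires unique minimizers [IT, Remark 2.5], which is more restrictive. Subscripts $i+1$, $i+2$, $k+1$, $k+2$ are read modulo $3$.

The main theorem of Inoue and Iwao [II, Theorem 2.2] asserts:
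$$\text{if } s_i=-s_{i+1}=-s_{i+2},\quad\text{then}\quad F_i(Z)=\min\{F_{i+1}(Z),F_{i+2}(Z)\}\ \text{ for all } Z. \tag{$*$}$$
They assume that $\Gamma$ is a smooth plane tropical curve coming from an algebraic curve with a good tropicalization, and that $(\alpha,\beta)$ is odd and non-singular for that curve. The four points are arbitrary.

### 1.2 Previous work

Inoue and Takenawa [IT, Theorem 2.4] introduced $(*)$ for a family of hyperelliptic curves, as a limit of Fay's identity [F]. Inoue and Iwao stated the general version as an application of Iwao's asymptotic theory of integrals on degenerating plane curves [Iw].

The most recent treatment I know is by George [G, Theorem 7.2]. He proves a version without signs or characteristics, for four vertices on the outer face of a planar tropical curve. His proof also starts from Fay's identity. It uses degenerating M-curves and the asymptotic formulas of Hu and Norton.

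### 1.3 What is new

Number the three pairings of $\{1,2,3,4\}$ as
$$1:\ 14|23,\qquad 2:\ 24|13,\qquad 3:\ 34|12 .$$
Call the pairing $ab|cd$ *crossing* if every path in $\Gamma$ from $\bar P_a$ to $\bar P_b$ shares a vertex with every path from $\bar P_c$ to $\bar P_d$. Paths of length zero are allowed.

**Theorem 1.** *Let $\Gamma$ be any finite connected metric graph, let $(\alpha,\beta)$ be odd, and suppose that the signs are defined.*

**(a)** *For every $Z$, the minimum of $F_1(Z),F_2(Z),F_3(Z)$ is attained at least twice.*

**(b)** *If some pairing is crossing, then $(*)$ holds. In particular, it holds if $\Gamma$ is a plane graph and the four points lie on the boundary of one face.*

**(c)** *If pairing $k$ is not crossing, then $F_k(Z)>F_{k+1}(Z)=F_{k+2}(Z)$ for some $Z$. So if no pairing is crossing, the conclusion of $(*)$ is false for each of $i=1,2,3$.*

The last case does occur under the hypotheses of [II]; Section 4 gives a numerical example. **The printed theorem is therefore false in its literal generality.** By (c), part (b) covers every choice of curve, characteristic and points for which the asserted identity is true.

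The proof of Theorem 1 occupies Sections 2 and 3. It uses no algebraic curve, no limit and no form of the classical identity. Its only outside ingredient is the Jordan curve theorem, for the sentence about faces. Section 5 deduces the form without characteristics and the relation needed for the Toda lattice. It also gives $Z$-dependent signs that repair $(*)$ when no pairing is crossing.

The technique comes from combinatorial optimization. Moving a path from one flow to another is the standard proof that convex flow costs are M-convex [Mu]. Switching the tails of two paths goes back to Lindström [L], and is used for tropical Plücker relations in [DKK, SW]. The new points are the application to theta functions, the derivation of the sign rule from the same exchange, and the exact criterion.

## 2. The exchange lemma

For a chain $x$ put
$$q(x)=\tfrac12\langle x,x\rangle,\qquad E(x)=\min_{m\in\Lambda}q(x+m).$$
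Fix a chain $w$. If pairing $k$ is $ab|cd$, a *$k$-pair* consists of two chains
$$x\in w+p_a+p_b+\Lambda,\qquad y\in w+p_c+p_d+\Lambda .$$
Its *sum* is $x+y$ and its *cost* is $q(x)+q(y)$. A $k$-pair is *optimal* if it has the least possible cost, which is
$$G_k=G_k(w)=E(w+p_a+p_b)+E(w+p_c+p_d).$$

**Lemma 2.** *For every $j$-pair there are an index $k\ne j$ and a $k$-pair with the same sum and no greater cost. If a pairing $k\neq j$ is crossing, that $k$ can be used.*

*Proof.* Let pairing $j$ be $ab|cd$, and let $x,y$ be the pair. The integer chain $y-x$ has boundary $\bar P_c+\bar P_d-\bar P_a-\bar P_b$. Draw it as $|y_e-x_e|$ parallel arrows on each edge $e$, directed according to the sign of $y_e-x_e$.

Start at $\bar P_a$ and follow unused arrows. Comparing the numbers of incoming and outgoing arrows shows that we cannot get stuck before reaching $\bar P_c$ or $\bar P_d$. Exchanging the names $c,d$ if necessary, we obtain a walk $u$ from $\bar P_a$ to $\bar P_c$. The remaining arrows have boundary $\bar P_d-\bar P_b$, so in the same way they contain a walk $v$ from $\bar P_b$ to $\bar P_d$.

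Since $u$ uses each arrow at most once, the chains $u$ and $y-x-u$ do not have opposite signs on any edge. Hence
$$q(x+u)+q(y-u)=q(x)+q(y)-\langle u,\,y-x-u\rangle\le q(x)+q(y). \tag{1}$$
The chains $x+u$ and $y-u$ form a pair of the required kind for the pairing $cb|ad$.

The only other pairing different from $j$ is $ac|bd$. If it is crossing, then $u$ and $v$ share a vertex. Follow $u$ to that vertex and then continue along $v$. This gives a walk from $\bar P_a$ to $\bar P_d$ that uses each arrow at most once. Using it in place of $u$ in (1) gives the required pair for $db|ac$. ∎

Applying the lemma to optimal pairs gives, for every $w$:
$$\min\{G_1,G_2,G_3\}\text{ is attained at least twice, and at every crossing pairing.} \tag{2}$$

## 3. Proof of Theorem 1

Let $\eta=\sum_r\beta_r\gamma_r$. For $m=\sum_r m_r\gamma_r\in\Lambda$ put $\chi(m)=(-1)^{2\alpha\cdot\mathbf m}$, where $\mathbf m=(m_r)$. Then $2\eta\in\Lambda$, and oddness says that $\chi(2\eta)=-1$.

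### Step 1. Complete the square

For every chain $x$,
$$\Theta([x])=E(x)-q(x),\qquad \Theta[\beta]([x])=E(\eta+x)-q(x), \tag{3}$$
and the minimizers on the two sides correspond. Put $h_{ij}=E(\eta+p_{ij})$. Since
$$-(\eta+p_{ij}+m)=\eta+p_{ji}+(-m-2\eta),$$
we have $h_{ji}=h_{ij}$ and $\varepsilon_{ji}=-\varepsilon_{ij}$. If pairing $k$ is $ab|cd$, put $H_k=h_{ab}+h_{cd}$.

As $B$ is invertible, every $Z$ equals $[z]$ for some chain $z$. Take any such $z$ and put $w=z-p_1-p_2$. Substitute (3) into $F_k(Z)$. The $E$-terms add up to $G_k(w)+H_k$. On expansion, the four subtracted $q$-terms add up, for each $k$, to the same number
$$K=2q(z)+\langle z,p_{13}+p_{24}\rangle+2\sum_{i=1}^4q(p_i)-\langle p_1+p_2,\,p_3+p_4\rangle .$$
Therefore
$$F_k(Z)=G_k(w)+H_k-K. \tag{4}$$

### Step 2. Apply the lemma at $z=\eta$

We claim:
$$H_1=H_2=H_3,\qquad\text{and if pairing $k$ is crossing, then } s_{k+1}=s_{k+2}. \tag{5}$$
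By antisymmetry, $s_k=\varepsilon_{k4}\,\varepsilon_{k+2,k+1}$. So the claim is symmetric under cyclic permutations of $P_1,P_2,P_3$. It suffices to prove that $H_1=H_2$, and that $s_1=s_2$ if pairing $3$ is crossing.

Take $w=\eta-p_1-p_2$. Give a pair $x,y$ the sign $\chi(x+y-2w-\sum_i p_i)$. This depends only on its sum, so Lemma 2 preserves it. The optimal pairs are as follows.

* The $1$-pairs come from $\eta+p_{13}+\Lambda$ and $\eta+p_{24}+\Lambda$. So $G_1=H_2$, and every optimal $1$-pair has sign $\varepsilon_{13}\varepsilon_{24}=s_2$.
* The $2$-pairs come from $\eta+p_{23}+\Lambda$ and $\eta+p_{14}+\Lambda$. So $G_2=H_1$, and every optimal $2$-pair has sign $\varepsilon_{23}\varepsilon_{14}=-s_1$.
* A $3$-pair has a member $\eta+m$ with $m\in\Lambda$. Replacing it by its negative $\eta+(-m-2\eta)$ keeps the cost and reverses the sign. So there are optimal $3$-pairs of both signs.

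Suppose $G_3$ is not the minimum of the $G_k$. Then (2) shows that $G_1=G_2$ and that pairing $3$ is not crossing, as required.

Suppose $G_3$ is the minimum. Apply Lemma 2 to two optimal $3$-pairs of opposite signs. Each result is a $1$-pair or a $2$-pair of cost $G_3$, and so is optimal. Their signs differ, so one is a $1$-pair and the other is a $2$-pair. Hence $G_1=G_2$, and $s_2$ is opposite to $-s_1$. This proves (5).

### Step 3. Parts (a) and (b)

By (4) and (5), the difference $F_k(Z)-G_k(w)$ does not depend on $k$. So (2) gives (a). It also gives $F_k=\min\{F_{k+1},F_{k+2}\}$ for every crossing pairing $k$. For such $k$ we have $s_{k+1}=s_{k+2}$ by (5), so the hypothesis of $(*)$ forces $i=k$. This proves $(*)$.

Now let the four points lie on the boundary of one face of a plane graph. If two of them coincide, any pairing that separates those two is crossing. Otherwise, join a point $O$ of the face to the four points by arcs in the face that meet only at $O$. Let $a,c,b,d$ be the cyclic order of the arcs at $O$. Any simple path in $\Gamma$ from $\bar P_a$ to $\bar P_b$ forms a Jordan curve with the arcs $a$ and $b$. The arcs $c$ and $d$ leave this curve on opposite sides, so every path in $\Gamma$ from $\bar P_c$ to $\bar P_d$ meets the first path. Thus $ab|cd$ is crossing.

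### Step 4. Part (c)

Let pairing $k$ be $ab|cd$. Choose vertex-disjoint simple paths $u$ from $\bar P_a$ to $\bar P_b$ and $v$ from $\bar P_c$ to $\bar P_d$. Put
$$x_0=\tfrac12(u+v),\qquad w=-x_0-p_a-p_c .$$
Then $-x_0,x_0$ is a pair for $ac|bd$, of cost $2q(x_0)$.

Let $x,y$ be a $k$-pair. Both chains have coefficients in $\frac12+\mathbb Z$ on the edges of $u\cup v$. So the cost exceeds $2q(x_0)$ unless both are supported on $u\cup v$. But $y-x$ cannot be supported on $u\cup v$, because its boundary has total weight $-2$ on the component $u$. Hence $G_k(w)>2q(x_0)$, and $G_k(w)$ is not the minimum. By Step 3, (c) holds with $Z=[w+p_1+p_2]$. ∎

## 4. A counterexample to the printed statement

This section does not depend on Theorem 1. Let $t$ be the Puiseux parameter, and put
$$f=y^2+y\,\varphi(x)+t^{11},\qquad \varphi(x)=x^3+x^2+tx+t^4 .$$
Its tropical curve is the genus-two example of [II2, §2.2].

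**The hypotheses of [II] hold.** The discriminant in $y$ is $(\varphi-2t^{11/2})(\varphi+2t^{11/2})$. The two factors are coprime, and each has roots of valuations $0,1,3$. So $f=0$ is an irreducible non-singular curve of genus $2$, and it remains so for small real $t>0$.

The Newton subdivision consists of the six unimodular triangles with base $(i,1),(i+1,1)$, for $i=0,1,2$, and apex $(0,0)$ or $(0,2)$. So the tropical curve is smooth. Up to a monomial factor, the truncation of $f$ to any edge or triangle is linear in suitable monomial coordinates. It therefore defines a reduced non-singular curve in the torus. This is the remaining condition for a good tropicalization [II, Definition 2.1].

Take $\alpha=(\frac12,0)$ and $\beta=(\frac12,\frac12)$, as in the proof of [II, Proposition 4.2]. This characteristic is odd, and every odd characteristic in genus $2$ is non-singular.

**The points.** The bounded part of the tropical curve consists of three arcs from $U=(1,2)$ to $(1,9)$:

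* $\rho_1$, through $(0,0)$ and $(0,11)$, of length $13$;
* $\rho_2$, the vertical segment, of length $7$;
* $\rho_3$, through $(3,4)$ and $(3,7)$, of length $7$.

With $\gamma_1=\rho_2-\rho_1$ and $\gamma_2=\rho_3-\rho_2$,
$$B=\begin{pmatrix}20&-7\\-7&14\end{pmatrix}.$$
Take $\bar P_1=(1,3)$, $\bar P_2=(0,0)$, $\bar P_3=(1,8)$ and $\bar P_4=(2,3)$. Let $p_i$ run from $U$ to $\bar P_i$ along the arc containing $\bar P_i$. Then
$$[p_1]=(1,-1),\quad [p_2]=(-1,0),\quad [p_3]=(6,-6),\quad [p_4]=(0,1).$$

**The minimizers.** Let $D$ be the open hexagon
$$|W_1|<10,\qquad |W_2|<7,\qquad |W_1+W_2|<10 .$$
For $W\in D$ we have $\frac12\mathbf nB\mathbf n^T+\mathbf nW^T>0$ for every nonzero $\mathbf n\in\mathbb Z^2$. Indeed, for $\mathbf n=\pm(1,0),\pm(0,1),\pm(1,1)$ these are the inequalities defining $D$. Every other nonzero $\mathbf n$ is a sum of such vectors with pairwise positive $B$-products.

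Consequently, $\mathbf m$ is the unique minimizer in $\Theta[\beta](I)$ whenever $I+(\mathbf m+\beta)B\in D$. The fourth column below thus certifies the third.

| $ij$ | $I_{ij}$ | $\mathbf m$ | $I_{ij}+(\mathbf m+\beta)B$ | $\Theta[\beta](I_{ij})$ | $\varepsilon_{ij}$ |
|---|---|---|---|---|---|
| 32 | $(-7,6)$ | $(0,-1)$ | $(6.5,-4.5)$ | $-1/2$ | $+$ |
| 14 | $(-1,2)$ | $(-1,-1)$ | $(-7.5,-1.5)$ | $2$ | $-$ |
| 31 | $(-5,5)$ | $(0,-1)$ | $(8.5,-5.5)$ | $1$ | $+$ |
| 42 | $(-1,-1)$ | $(0,0)$ | $(5.5,\,2.5)$ | $3/2$ | $+$ |
| 34 | $(-6,7)$ | $(0,-1)$ | $(7.5,-3.5)$ | $-1/2$ | $+$ |
| 12 | $(-2,1)$ | $(0,0)$ | $(4.5,\,4.5)$ | $2$ | $+$ |

So $(s_1,s_2,s_3)=(-1,+1,-1)$, and $(*)$ asserts that $F_2=\min\{F_3,F_1\}$.

At $Z=0$ the six arguments of $\Theta$ are $(5,-5)$, $(1,1)$, $(7,-6)$, $(-1,2)$, $(6,-4)$ and $(0,0)$. All lie in $D$, where $\Theta$ vanishes. Since $\Theta[\beta]$ is even, the table gives
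$$F_1(0)=\tfrac32,\qquad F_2(0)=\tfrac52,\qquad F_3(0)=\tfrac32 .$$
Thus $(*)$ fails. All the minimizers are unique, so the failure persists under small changes of the points and of $Z$.

The same data satisfy the hypotheses of [IT, Theorem 2.4], so that statement needs the same correction. The limiting argument there treats the terms of the theta series without characteristics as positive. This ignores the phases that the Abel integrals contribute when the points lie on different real ovals.

## 5. Two supplements

### 5.1 The form without characteristics

**Corollary 3.** *On any finite connected metric graph, the identity*
$$
\Theta(Z)+\Theta(Z+I_{13}+I_{24})=\min\left\{
\begin{aligned}
&\Theta(Z+I_{13})+\Theta(Z+I_{24})-\langle p_{13},p_{24}\rangle,\\
&\Theta(Z+I_{23})+\Theta(Z+I_{14})-\langle p_{23},p_{14}\rangle
\end{aligned}\right\}
$$
*holds for all $Z$ if and only if the pairing $12|34$ is crossing.*

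*Proof.* By (3), this is the equation $G_3=\min\{G_1,G_2\}$ with $q(z)+q(z+p_{13}+p_{24})$ subtracted from both sides. Apply (2) in one direction, and the construction of $w$ in Step 4 in the other. Neither uses a characteristic. ∎

George's identity [G] has this form, for points in the cyclic order $1,3,2,4$ on the outer face. He uses the max convention and writes the correction terms as integrals of differentials of the third kind.

The use of the identity for the Toda lattice in [II, §4] is unaffected by the counterexample. There $(P_1,P_2,P_3,P_4)=(R,Q,P,A_i)$. These are initial points of rays of the spectral curve, in the cyclic order $R,P,Q,A_i$. So $12|34$ is crossing, and Corollary 3 applies. When the chosen paths from $R$ to $P$ and from $Q$ to $A_i$ share no edge, the first correction term vanishes. What remains is the bilinear relation of [II, Proposition 4.2], with constant $-\langle p_{23},p_{14}\rangle$.

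### 5.2 A sign rule with no crossing hypothesis

By Theorem 1(c), a sign rule that covers the remaining quadruples must depend on $Z$. Here is one for plane graphs.

Let $N$ be a thin regular neighbourhood of $\Gamma$ in the plane. Join each $\bar P_i$ to $\partial N$ by a short leg, with the legs disjoint from $\Gamma$ and from one another except at their feet. Extend each chain in $p_{ab}+\Lambda$ along legs $a$ and $b$. Cycles and extended chains have a mod $2$ intersection number $u\cdot v$ in $N$, provided they have no leg in common. It is bilinear, it vanishes on disjoint chains, and by planarity it vanishes on $\Lambda\times\Lambda$.

If pairing $k$ is $ab|cd$, put $\iota_k=p_{ab}\cdot p_{cd}$. Then
$$\iota_1+\iota_2+\iota_3=1 \pmod 2. \tag{6}$$
Indeed, adding $m\in\Lambda$ to $p_1$ changes the sum by $m\cdot(p_{23}+p_{24}+p_{34})=0$, and similarly for the other $p_i$. So we may assume that all the $p_i$ lie in a spanning tree. The thickened tree is a disc, and exactly one pairing of four points on its boundary interlaces.

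Let $w$ be as in Step 1, and let $m_{ab}\in\Lambda$ minimize $q(w+p_a+p_b+m)$. These are the minimizers in the six $Z$-dependent terms of $F_1,F_2,F_3$. They are unique for generic $Z$. If pairing $k$ is $ab|cd$, define
$$\hat s_k(Z)=(-1)^{\,\iota_k+p_{ab}\cdot m_{ab}+p_{cd}\cdot m_{cd}} .$$

**Proposition 4.** *In the setting of Theorem 1, let $\Gamma$ be a plane graph, and suppose that the six $m_{ab}$ are unique. If $\hat s_{i+1}(Z)=\hat s_{i+2}(Z)$, then $F_i(Z)=\min\{F_{i+1}(Z),F_{i+2}(Z)\}$.*

*Proof.* By Step 3 we may work with the $G_k$, and by symmetry we may take $i=3$. If the conclusion fails, then $G_3>G_1=G_2$ by (2). We show that $\hat s_1\ne\hat s_2$.

Take the optimal $1$-pair
$$x=w+p_2+p_3+m_{23},\qquad y=w+p_1+p_4+m_{14}.$$
Let $X$ be the set of vertices reachable from $\bar P_2$ along the arrows of $y-x$. Then $\bar P_4\notin X$, since otherwise (1) would give $G_3\le G_1$. No arrow leaves $X$, so the number of arrows entering $X$ is the total weight of $\bar P_1+\bar P_4-\bar P_2-\bar P_3$ on $X$. This number is nonnegative. Hence $\bar P_1\in X$, $\bar P_3\notin X$, and no arrow enters $X$.

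So $y-x=u+v$, where $u=p_{21}+m$ lies inside $X$, $v=p_{34}+n$ lies outside $X$, and $m,n\in\Lambda$. These chains are disjoint, so
$$0=u\cdot v=\iota_3+p_{34}\cdot m+p_{12}\cdot n .$$
By (1), the chains $x+u$ and $x+v$ form an optimal $2$-pair. Uniqueness gives
$$m_{13}=m_{23}+m,\qquad m_{24}=m_{23}+n,\qquad m_{14}=m_{23}+m+n .$$
The exponents of $\hat s_1$ and $\hat s_2$ therefore add up, modulo $2$, to
$$\iota_1+\iota_2+p_{34}\cdot m+p_{12}\cdot n=\iota_1+\iota_2+\iota_3=1,$$
by (6). ∎

## References

Theorem numbers refer to the arXiv versions.

[DKK] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *Planar flows and quadratic relations over semirings*, arXiv:1102.2578.

[F] J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.

[G] T. George, *Tropicalization of Fock's inverse spectral transform*, arXiv:2609.06241 (2026).

[II] R. Inoue, S. Iwao, *Tropical spectral curves, Fay's trisecant identity, and generalized ultradiscrete Toda lattice*, arXiv:1003.0057.

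[II2] R. Inoue, S. Iwao, *Tropical curves and integrable piecewise linear maps*, arXiv:1111.5771.

[IT] R. Inoue, T. Takenawa, *A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice*, Comm. Math. Phys. 289 (2009); arXiv:0806.3318.

[Iw] S. Iwao, *Integration over tropical plane curves and ultradiscretization*, Int. Math. Res. Not. (2010).

[L] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973), 85–90.

[MZ] G. Mikhalkin, I. Zharkov, *Tropical curves, their Jacobians and theta functions*, in *Curves and Abelian Varieties*, Contemp. Math. 465, AMS, 2008.

[Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.

[SW] D. Speyer, L. K. Williams, *The positive Dressian equals the positive tropical Grassmannian*, arXiv:2003.10231.
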